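# The logarithmic sunflower bound by a single repainting

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lovett, Solomon and Zhang showed that a DNF compression conjecture implies a bound of $(\log w)^{c_r w}$ on families of $w$-sets with no $r$-sunflower. We prove this bound unconditionally, by one extremal choice and one double count. The proof uses no probability, entropy, spread lemma or rounds of sampling, and it estimates no sum or binomial coefficient.

## 1. Introduction

An *$r$-sunflower* is a collection of $r$ distinct sets whose pairwise intersections are all equal. Logarithms are to base 2.

### Previous results

Erdős and Rado [ER] proved that a family of $w$-sets with no $r$-sunflower has at most $w!\,(r-1)^w$ members. The main theorem of Lovett, Solomon and Zhang [LSZ, Theorem 1.6] assumes a compression conjecture for monotone DNFs. It concludes that every family of at least $(\log w)^{c_r w}$ sets of size at most $w$ contains an $r$-sunflower.

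Alweiss, Lovett, Wu and Zhang [ALWZ] proved this conclusion unconditionally. After refinements by Frankston, Kahn, Narayanan and Park [FKNP] and Rao [R1], Bell, Chueluecha and Warnke [BCW] obtained $(Cr\log w)^w$. To my knowledge this is still the best bound.

There are also proofs by entropy [T] and by second moments [MNSZ]. The simplest earlier proofs I know use the minimal fragments of Park and Pham [PP]. For streamlined accounts of that method, see Rao [R2], the one-page induction of Tran and Vu [TV], and Campos and Cheng [CC, §3.1]. All these arguments sample a random set in about $\log w$ rounds and control what remains of the family after each round.

### What is new

We give a simpler proof of the following statement.

> **Theorem 1.** Let $r\ge2$, $k\ge1$ and $0\le w<2^k$ be integers. A family of sets of size at most $w$ with no $r$-sunflower has at most $(rk)^{2w}$ members.

> **Corollary 2** (the main theorem of [LSZ], without its hypothesis). Let $r,w\ge3$ and $c_r=6+4\log r$. Every family of at least $(\log w)^{c_r w}$ sets of size at most $w$ contains an $r$-sunflower.

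The new ingredient is Lemma 3. It replaces the multi-round process by a single change to a single colouring. Section 2 contains the whole proof and cites nothing. Section 3 compares it with earlier proofs and credits the ideas it borrows.

The last two sections are not needed for the main result. Section 4 shows that the same lemma recovers the bound of [BCW] and the Park–Pham theorem. Section 5 comments on the hypothesis of [LSZ].

## 2. The proof

Let $\mathcal F$ be a family of subsets of an $n$-point set $X$, each of size less than $2^k$.

A *colour* is a pair $(a,s)$, where $a$ is one of finitely many *palettes* and $s\in\{1,2,4,\dots,2^{k-1}\}$ is a *shade*. A *colouring* gives each point of $X$ a colour. In a given colouring:

- Palette $a$ is *vacant* if no member of $\mathcal F$ is coloured entirely from palette $a$.
- An *$(a,s)$-witness* is a member of $\mathcal F$ coloured entirely from palette $a$, with all shades at least $s$, and with fewer than $2s$ points of shade exactly $s$.

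**Lemma 3.** Let palette $a$ be vacant in the colouring $x$, and let $S\in\mathcal F$. There are a shade $s$ and a set $T\subseteq S$ such that painting $T$ with colour $(a,s)$ turns $x$ into a colouring $y$ that has an $(a,s)$-witness, and:

1. $T$ is exactly the set of points where $x$ and $y$ differ;
2. every $(a,s)$-witness in $y$ contains $T$;
3. $|T|\ge s$.

*Proof.* Consider all pairs $(s,T)$ with $T\subseteq S$ for which painting $T$ with $(a,s)$ produces an $(a,s)$-witness. The pair $(2^{k-1},S)$ is one, with witness $S$. **Choose a pair with $s+|T|$ least.** Let $B$ be any $(a,s)$-witness in the resulting colouring $y$.

1. A point that already had colour $(a,s)$ could be omitted from $T$, contradicting minimality.
2. Painting only $T\cap B$ also makes $B$ a witness. Hence $T\subseteq B$ by minimality.
3. Since $a$ is vacant in $x$, the set $T$ is nonempty. Suppose $|T|<s$, so that $s\ge2$. Paint $T$ with $(a,s/2)$ instead. The points of $B\setminus T$ still have palette $a$ and shade at least $s$. So $B$ is an $(a,s/2)$-witness, contradicting minimality. ∎

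**Proof of Theorem 1.** Fix $r$ and $k$, put $m=rk$, and induct on $w$. The case $w=0$ is trivial.

Let $w\ge1$ and let $\mathcal F$ have no $r$-sunflower. We may assume that $\mathcal F$ is finite. We may also assume that every member has exactly $w$ points, since adding new private points to a member changes no pairwise intersection. Let $n$ be the size of the ground set.

Deleting a set $T$ from the members that contain it gives a family with no $r$-sunflower. By induction,

$$\text{every nonempty set } T \text{ lies in at most } m^{2(w-|T|)} \text{ members of }\mathcal F. \tag{$*$}$$

Use $r$ palettes, so there are $m$ colours. Every colouring has a vacant palette. Otherwise $\mathcal F$ would have $r$ disjoint nonempty members, and these form a sunflower.

There are $m^n|\mathcal F|$ pairs $(x,S)$ consisting of a colouring and a member. For each pair, choose a palette $a$ vacant in $x$ and apply Lemma 3. Call the resulting $(y,(a,s))$ the *code* of the pair. There are at most $m^{n+1}$ codes.

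Fix a code that occurs, and fix one $(a,s)$-witness $B$ in $y$. We count the pairs $(x,S)$ with this code.

- By (2), $x$ can differ from $y$ only at the points of $B$ that have colour $(a,s)$ in $y$. There are at most $2s-1$ such points, so there are at most $m^{2s-1}$ choices of $x$.
- By (1), $x$ and $y$ determine $T$. By (3) and $(*)$, there are then at most $m^{2(w-s)}$ choices of $S\supseteq T$.

Each code therefore comes from at most $m^{2w-1}$ pairs. Hence

$$m^n|\mathcal F|\le m^{n+1}\cdot m^{2w-1},$$

that is, $|\mathcal F|\le m^{2w}$. ∎

**Proof of Corollary 2.** Put $L=\log w$ and $k=\lfloor L\rfloor+1\le2L$. Since $w\ge3$, we have $L^2>2$, so $rk\le2rL<L^{3+2\log r}$. Thus $(rk)^{2w}<L^{c_rw}$, and Theorem 1 applies. ∎

*Conventions.* The paper [LSZ] also allows $w=2$. There $(\log w)^{c_rw}=1$, so its conclusion must be read with $\log w$ replaced by a constant greater than 1. Theorem 1 gives the bound $(2r)^4$ for $w=2$, which covers every such reading. Using natural logarithms for $w\ge3$ changes only $c_r$.

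## 3. Comparison and credit

Several ideas above are borrowed.

- The induction $(*)$ goes back to [ER].
- Finding disjoint members in different classes of a partition is used in [LSZ] and [ALWZ].
- Encoding a member by merging it into a background set, and working through geometrically decreasing sizes, come from [ALWZ].
- Part (2) of Lemma 3 is the minimal fragment observation of [PP].
- Several samples are also handled together in Pham's towers of fragments [P], for a different purpose.

The new step is to minimise over the scale and the fragment together. The fragment is then automatically large for its scale, by part (3). In the earlier fragment proofs it may be small, and dealing with small fragments is what forces the iteration.

| Task | Earlier fragment proofs | This proof |
|---|---|---|
| Large fragments | Bound their expected number or weight by binomial estimates | The product $m^{2s-1}m^{2(w-s)}$ |
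| Small fragments | Form a residual family and sample again, or run a second induction with a strengthened hypothesis | They do not occur |
| Combining scales | Sum the losses over all rounds and bound the failure probability | The shade is part of the code |
| Finding disjoint members | Apply the resulting theorem on random sets to a random partition | Every colouring has a vacant palette |

In particular, no intermediate theorem about random sets is stated or proved. Every pair $(x,S)$ receives a code, so there are no exceptional cases to control. The family stays fixed throughout the induction step.

## 4. The lemma loses no strength

The exponent $2w$ in Theorem 1 comes only from using the crudest count. For a finer one, fix a code $(y,(a,s))$. By Lemma 3, $T$ is a subset of size at least $s$ of a fixed set of size at most $2s-1$. Exactly half of the subsets of a $(2s-1)$-set have size at least $s$. Therefore

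$$\text{each code allows at most } 4^{s-1} \text{ sets } T. \tag{$**$}$$

**Theorem 4** (the bound of [BCW], with an explicit constant). Under the assumptions of Theorem 1, the family has at most $(12(r-1)k)^w$ members.

*Proof.* Following [BCW], use about twice as many palettes, namely $2(r-1)$. Put $m=2(r-1)k$ and $\kappa=6m$. Pad and induct as before, so that each nonempty $T$ lies in at most $\kappa^{w-|T|}$ members.

Every colouring has at least $r-1$ vacant palettes. So there are at least $(r-1)m^n|\mathcal F|$ triples $(x,a,S)$ with $a$ vacant in $x$. Encode each by Lemma 3. Given the code and $T$, there are at most $m^{|T|}\kappa^{w-|T|}\le6^{-s}\kappa^w$ choices of $(x,S)$. By $(**)$,

$$(r-1)m^n|\mathcal F|\le m^n\cdot2(r-1)\sum_{s\ge1}4^{s-1}6^{-s}\kappa^w=(r-1)m^n\kappa^w. \qquad ∎$$

**Theorem 5** (Park–Pham [PP]). Let $\mathcal F$ be a family of subsets of a finite set $X$, each of size less than $2^k$, and let $0<p<1$. Form a random set by keeping each point independently with probability $p$. Suppose that with probability at least $1/2$ it contains no member of $\mathcal F$. Then there is a family $\mathcal G$ such that every member of $\mathcal F$ contains a member of $\mathcal G$, and

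$$\sum_{T\in\mathcal G}\Big(\frac p{8k}\Big)^{|T|}\le\frac12 .$$

*Proof.* Colour the points independently from two palettes. Each colour of palette 1 has probability $p/k$, and each colour of palette 2 has probability $(1-p)/k$. Let $V$ be the set of colourings in which palette 1 is vacant, so $\Pr(V)\ge1/2$.

For $x\in V$, let $\mathcal G_x$ consist of the sets $T$ given by Lemma 3, with $a=1$, as $S$ ranges over $\mathcal F$. Given the code and $T$, the colourings that agree with $y$ outside $T$ have total probability $\Pr(y)(k/p)^{|T|}$. By $(**)$,

$$\sum_{x\in V}\Pr(x)\sum_{T\in\mathcal G_x}\Big(\frac p{8k}\Big)^{|T|}\le\sum_y\Pr(y)\sum_{s\ge1}4^{s-1}8^{-s}=\frac14 .$$

Hence some $\mathcal G_x$ has the required property. ∎

## 5. A remark on the hypothesis of [LSZ]

Conjecture 1.5 of [LSZ] asks that every monotone DNF $f$ of width $w$ have a monotone DNF $g\ge f$ of width $w$, with $(1/\varepsilon)^{O(w)}$ terms and $\Pr[f\ne g]\le\varepsilon$ on a uniform input. Their proof also works from the weaker Conjecture 5.2, which allows $((\log w)/\varepsilon)^{O(w)}$ terms. Corollary 2 implies both versions of their theorem.

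The distinction matters because the stronger conjecture fails, on the product family used in [LSZ, Claim 5.1].

**Proposition 6.** Let $w=2^t$ with $t\ge2$. Let $f$ be the AND of $w$ ORs on disjoint blocks of $t$ variables, written as a monotone DNF of width $w$. Every monotone DNF $g\ge f$ with fewer than $\frac12(\log w)^{w/2}$ terms satisfies $\Pr[f\ne g]\ge1/(4e)$.

*Proof.* Identify inputs and terms with sets of variables. Each of the $t^w$ transversals $S$ of the blocks contains a term $T(S)$ of $g$. A term of size at least $w/2$ lies in at most $t^{w/2}$ transversals. So $|T(S)|<w/2$ for at least half of all transversals.

Choose $Z$ uniformly from $f^{-1}(1)$, and then a uniform transversal $S\subseteq Z$. By symmetry, $S$ is uniform among all transversals. Obtain $Z'$ from $Z$ by emptying an independent, uniformly chosen block. With probability at least $1/4$ this block misses $T(S)$, and then $g(Z')=1$.

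The set $Z'$ is uniform among the inputs with exactly one empty block. These inputs have total probability $(1-1/w)^{w-1}\ge1/e$, and $f$ vanishes on all of them. ∎
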